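# Gradient correlation and individual smoothness determine how much momentum accelerates SGD

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under the strong growth condition with constant $\rho$, Stochastic Nesterov Accelerated Gradient (SNAG) is known to minimize a finite sum in about $\rho\sqrt{L/\mu}$ iterations. This can be far worse than the $L_{\max}/\mu$ iterations of Stochastic Gradient Descent (SGD). We show that the same algorithm, tuned differently, needs about $\sqrt{\rho L_{\max}/\mu}$ iterations when the summands are convex, and about $\rho^{3/4}\sqrt{L_{\max}/\mu}$ when only their sum is. We give the corresponding results without strong convexity, and almost sure rates. One more momentum sequence yields a method that matches a lower bound for linear-span algorithms at every batch size. The proofs bound the gradient noise by the gap between the objective and its Moreau envelope.

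## 1 Introduction

Fitting a model to $N\ge2$ data points usually means solving

$$f^*=\min_{x\in\mathbb R^d}f(x),\qquad f:=\frac1N\sum_{i=1}^Nf_i.\tag{FS}$$

When $N$ is large, each iteration uses only a random batch of the $\nabla f_i$. We study how much momentum can help in spite of the resulting noise.

**Strong growth and gradient correlation.** Suppose that the second moment of the stochastic gradient is at most $\rho\|\nabla f\|^2$. For an $L$-smooth, $\mu$-strongly convex $f$, SNAG then reaches precision $\varepsilon$ in $O(\rho\sqrt{L/\mu}\log(1/\varepsilon))$ iterations (Vaswani et al., 2019; Gupta et al., 2024). Hermant et al. (2025), whose work is our starting point, computed $\rho$ from the average correlation between the $\nabla f_i$. They also proved almost sure rates and studied the batch size.

**A guarantee that can lose against SGD.** The constant $\rho$ may be as large as $L_{\max}/\mu$, where $L_{\max}$ is the largest smoothness constant of the $f_i$. The bound above then exceeds that of SGD by a factor $\sqrt{L/\mu}$. Mishkin et al. (2024) announced a bound in $\sqrt\rho$, but withdrew the claim because of an error and left open whether $\rho$ or $\sqrt\rho$ is correct.

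**On the convexity of the summands.** Like Hermant et al. (2025), we require convexity only of $f$. Our bounds improve on theirs in that setting, and improve further when the $f_i$ are convex.

> **What is the best acceleration that a given gradient correlation allows?**

**Contributions.** **(i)** We prove faster rates for SNAG, in expectation and almost surely, under a noise bound that we call envelope growth (Theorems 1–2). **(ii)** We show that strong growth implies envelope growth, so this is not an additional assumption. The exponent of $\rho$ becomes $3/4$ for smooth summands and $1/2$ for smooth convex ones (Proposition 1). **(iii)** We give a variant of SNAG whose speed grows linearly with the batch size until it reaches the deterministic accelerated rate (Theorem 3). **(iv)** We prove matching lower bounds (Theorem 4).

## 2 Background

**Assumption 1.** The function $f$ is convex and $L$-smooth, and has a minimizer $x^*$.

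This is assumed throughout. We write $F=f-f^*$ and $R=\|x_0-x^*\|$.

**Assumption 2.** Each $f_i$ is $L_i$-smooth, and $\frac1N\sum_i\|\nabla f_i(x)-\nabla f_i(y)\|^2\le\bar L^2\|x-y\|^2$ for all $x,y$.

Let $L_{(K)}$ be the mean of the $K$ largest $L_i$, and $L_{\max}=L_{(1)}$. We can take $L\le\bar L\le L_{\max}$ and $L\le\frac1N\sum_iL_i$.

**SGD and SNAG.** Let $\tilde\nabla_K(x)=\frac1K\sum_{i\in B}\nabla f_i(x)$, where the batch $B$ is a uniform subset of size $K$, drawn afresh at each iteration. SGD iterates $x_{n+1}=x_n-s\tilde\nabla_K(x_n)$. SNAG, in the form used by Hermant et al. (2025), starts from $z_0=x_0$ and iterates

$$\begin{aligned}y_n&=\alpha_nx_n+(1-\alpha_n)z_n,\qquad g_n=\tilde\nabla_K(y_n),\\x_{n+1}&=y_n-sg_n,\\z_{n+1}&=\beta z_n+(1-\beta)y_n-\eta_ng_n.\end{aligned}\tag{SNAG}$$

**Strong Growth Condition.** This condition holds with constant $\rho_K\ge1$ if

$$\forall x,\qquad\mathbb E\|\tilde\nabla_K(x)\|^2\le\rho_K\|\nabla f(x)\|^2.\tag{SGC}$$

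The correlation condition RACOGA of Hermant et al. (2025) requires $\sum_{i<j}\langle\nabla f_i,\nabla f_j\rangle\ge c\sum_i\|\nabla f_i\|^2$ everywhere. For $c>-\frac12$, their Proposition 2 gives (SGC) with $\rho_1=N/(1+2c)$.

**Envelope Growth Condition.** For $h>0$, the Moreau envelope of $F$ is

$$F_h(x)=\min_p\Big\{F(p)+\frac1{2h}\|x-p\|^2\Big\}.$$

It is convex in $x$, nonincreasing in $h$, and satisfies $0\le F_h\le F$. The minimizer $p$ is called the proximal point of $x$, and $x-p=h\nabla f(p)$.

**Definition 1.** The Envelope Growth Condition holds with constants $\rho_K\ge1$ and $\Lambda_K\ge L$ if

$$\forall x,\ \forall h>0,\qquad\mathbb E\|\tilde\nabla_K(x)\|^2\le2\Big(\frac{\rho_K}h+\Lambda_K\Big)\big(F(x)-F_h(x)\big).\tag{EGC}$$

The limit $h\to0$ is (SGC). The limit $h\to\infty$ is the weak growth condition used to analyze SGD:

$$\mathbb E\|\tilde\nabla_K(x)\|^2\le2\Lambda_KF(x).\tag{1}$$

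Our gain comes from the intermediate scale $h=\rho_K/\Lambda_K$. Section 4 shows that (SGC) always implies (EGC), with the same $\rho_K$ and with $\Lambda_K\le\rho_KL$.

## 3 Faster convergence of SNAG and comparison with SGD

Table 1 combines the theorems of this section with the results of Section 4.

| Algorithm | Summands | $f$ convex | $f$ strongly convex |
|---|---|---|---|
| SGD, known | smooth, common minimizer | $L_{\max}R^2/\varepsilon$ | $L_{\max}/\mu$ |
| SNAG, known | any | $\rho_1R\sqrt{L/\varepsilon}$ | $\rho_1\sqrt{L/\mu}$ |
| SNAG, Thm 1 | smooth | $\rho_1^{3/4}R\sqrt{\bar L/\varepsilon}$ | $\rho_1^{3/4}\sqrt{\bar L/\mu}$ |
| SNAG, Thm 1 | smooth, convex | $R\sqrt{\rho_1L_{\max}/\varepsilon}$ | $\sqrt{\rho_1L_{\max}/\mu}$ |
| SNAG2, batch $K$, Thm 3 | any | $\big(\sqrt L+\frac{\sqrt{\rho_1\Lambda_1}}K\big)\frac R{\sqrt\varepsilon}$ | $\big(\sqrt L+\frac{\sqrt{\rho_1\Lambda_1}}K\big)\frac1{\sqrt\mu}$ |

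*Table 1: Iterations sufficient for an expected gap $\varepsilon$, up to universal constants and, in the last column, a logarithm. The first four rows use $K=1$. The known bounds are Theorems 1 and 3 of Hermant et al. (2025).*

### 3.1 Convergence in expectation

**Theorem 1.** *Assume (EGC).*

- *Convex case. Let $m=64\rho_K$ and run SNAG with*
$$s=\frac1{4\Lambda_K},\quad\beta=1,\quad\eta_n=s\Big(1+\frac{n+1}m\Big),\quad\frac{\alpha_n}{1-\alpha_n}=\frac{(n+m)(2n+m)}{8n+9m+8}.$$
*For $n\ge1$, the average $\bar y_n=\sum_{j<n}\eta_jy_j/\sum_{j<n}\eta_j$ satisfies*
$$\mathbb EF(\bar y_n)\le\frac{512\rho_K\Lambda_KR^2}{n(n+128\rho_K)}.\tag{2}$$
*If $x_n$ is followed by $J=\lceil16\rho_K\rceil$ SGD steps of sizes $s,\frac{J-1}Js,\dots,\frac1Js$, the last iterate $x_{\rm out}$ satisfies*
$$\mathbb EF(x_{\rm out})\le\frac{1024\rho_K\Lambda_KR^2}{(n+J)^2}.\tag{3}$$

- *$\mu$-strongly convex case. Let $\gamma=\frac\mu{4\Lambda_K}\Big(1+\sqrt{1+\frac{\Lambda_K}{\rho_K\mu}}\Big)$ and run SNAG with*
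$$s=\frac1{2\Lambda_K},\quad\beta=1-\gamma,\quad\eta_n=\frac\gamma\mu,\quad\frac{\alpha_n}{1-\alpha_n}=\frac1\gamma+4\rho_K.$$
*Then*
$$\mathbb EF(x_n)\le2\Big(1+\frac{2\rho_KL}{\Lambda_K}\Big)(1-\gamma)^nF(x_0),\qquad\gamma>\max\Big\{\frac14\sqrt{\frac\mu{\rho_K\Lambda_K}},\frac\mu{2\Lambda_K}\Big\}.\tag{4}$$

The proof is in Appendix C. The usual analysis asks each stochastic step to decrease $f$ on average, which forces $s\lesssim1/(\rho_KL)$. We track instead the envelope $F_h$ at a point $x_n-t_n(z_n-x_n)$ lying behind the iterate. The algorithm computes neither this point nor any proximal point.

**Remark 1.** Up to universal constants and the prefactor in (4), Theorem 1 divides the known iteration count of SNAG by $\sqrt{\rho_KL/\Lambda_K}$. This ratio is at least $1$ and can be of order $\sqrt{\rho_K}$.

**Remark 2.** For convex summands, $\Lambda_K\le L_{(K)}$ by Proposition 1. Then (2) is at most $4L_{(K)}R^2/n$, and $1/\gamma\le2L_{(K)}/\mu$. Whatever the value of $\rho_K$, these rates lose at most a constant against SGD. In the strongly convex case SNAG gains as soon as $\rho_K\ll L_{(K)}/\mu$, whereas Hermant et al. (2025) need $\rho_K\lesssim L_{(K)}/\sqrt{\mu L}$.

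### 3.2 Almost sure convergence

**Theorem 2.** *Assume (EGC) and run SNAG indefinitely with the parameters of Theorem 1. Almost surely:*

- *in the convex case, $F(x_n)=o(1/n^2)$;*
- *in the strongly convex case, $F(x_n)=o\Big(\big(1-\frac14\sqrt{\mu/(\rho_K\Lambda_K)}\big)^n\Big)$.*

Theorem 4 of Hermant et al. (2025) gives $o(1/n^2)$ with the step $1/(\rho_KL)$. The first statement keeps this order with the step $1/(4\Lambda_K)$. The second replaces $\rho_K\sqrt L$ by $4\sqrt{\rho_K\Lambda_K}$ in their linear rate.

## 4 Characterizing the optimal speed with envelope growth and gradient correlation

The results of this section are proved in Appendix D.

### 4.1 Strong growth implies envelope growth

Let $\theta_K=\frac{N-K}{K(N-1)}\le\frac1K$. The variance formula for sampling without replacement reads

$$\mathbb E\|\tilde\nabla_K(x)\|^2=(1-\theta_K)\|\nabla f(x)\|^2+\theta_K\mathbb E\|\tilde\nabla_1(x)\|^2.\tag{5}$$

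For $K<N$, assuming (SGC) with batch size $K$ is therefore equivalent to assuming it with batch size $1$.

**Proposition 1.** *Assume (SGC) with constant $\rho_1$. Then (EGC) holds for $K=1$ with $\rho_1$ and any of the following constants:*

1. *$\Lambda_1=\rho_1L$;*
2. *$\Lambda_1=4\sqrt{\rho_1}\,\bar L$, under Assumption 2;*
3. *$\Lambda_1=L_{\max}+4\sqrt{\rho_1\ell L_{\max}}$, under Assumption 2, if every $f_i+\frac\ell2\|\cdot\|^2$ is convex for some $\ell\ge0$.*

*For any $K$, (EGC) then holds with*
$$\rho_K=1-\theta_K+\theta_K\rho_1,\qquad\Lambda_K=(1-\theta_K)L+\theta_K\Lambda_1.$$
*With the smallest available $\Lambda_1$, we have $\Lambda_K\le\rho_KL$. For smooth convex summands we also have $\Lambda_K\le L_{(K)}$.*

From now on $\Lambda_1$ denotes this smallest constant.

**Corollary 1.** *Let the $f_i$ be smooth and convex, let $f$ be $\mu$-strongly convex, and assume RACOGA with $c>-\frac12$. Then SNAG with batch size $1$ has $\mathbb EF(x_n)\le\varepsilon$ once*

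$$n\ge4\sqrt{\frac{NL_{\max}}{(1+2c)\mu}}\,\log\frac{6NF(x_0)}{(1+2c)\varepsilon}.$$

This is (4) with $\rho_1=N/(1+2c)$ and $L\le\Lambda_1\le L_{\max}$. For $c\ge0$, SNAG thus attains the factor $\sqrt{NL_{\max}/\mu}$ of accelerated variance reduction, divided by $\sqrt{1+2c}$, without ever computing a full gradient.

### 4.2 A second momentum gives a linear speedup with batch size

The factor $\sqrt{\rho_K\Lambda_K}$ of Theorem 1 stops decreasing like $1/K$ when $K$ exceeds $\Lambda_1/L$. To go further, we add a third sequence. Starting from $x_0=w_0=z_0$, with $\lambda_n=\frac{1-\gamma_n}{1+\delta}$, iterate

$$\begin{aligned}y_n&=\frac{(1-\gamma_n)x_n+\delta\lambda_nw_n+2\gamma_n\beta z_n}{1-\gamma_n+\delta\lambda_n+2\gamma_n\beta},\qquad g_n=\tilde\nabla_K(y_n),\\x_{n+1}&=y_n-sg_n,\\w_{n+1}&=\lambda_nw_n+(1-\lambda_n)y_n-\delta hg_n,\\z_{n+1}&=\beta z_n+(1-\beta)y_n-\eta_ng_n.\end{aligned}\tag{SNAG2}$$

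**Theorem 3.** *Assume (EGC) for batch size $1$. For $1\le K\le N$, set*
$$H_K=\max\{L,\,16\theta_K^2\rho_1\Lambda_1\},\qquad h=\frac{\rho_1}{\Lambda_1},\qquad s=\frac1{2H_K},\qquad\delta=\frac1{2\sqrt{hH_K}}.$$

- *Convex case. With $\gamma_n=\frac2{n+2}$, $\eta_n=\frac{s(n+1)}4$ and $\beta=1$, SNAG2 satisfies, for $n\ge1$,*
$$\mathbb EF(x_n)\le\frac{16H_KR^2}{n(n+1)}.$$
- *$\mu$-strongly convex case. With $\gamma_n=\gamma=\frac12\sqrt{\mu/H_K}$, $\eta_n=\gamma/\mu$ and $\beta=1-\gamma$, SNAG2 satisfies*
$$\mathbb EF(x_n)\le4(1-\gamma)^nF(x_0).$$

These bounds hold at every iterate, with no averaging and no final phase.

**Remark 3.** In the convex case, the number of $\nabla f_i$ evaluations is of order

$$\big(K\sqrt L+\sqrt{\rho_1\Lambda_1}\big)\frac R{\sqrt\varepsilon}.$$

For $K\le N/2$, Theorem 5 of Hermant et al. (2025) gives the order $(K+\rho_1)\sqrt L\,R/\sqrt\varepsilon$. The critical batch size becomes $K^*=\sqrt{\rho_1\Lambda_1/L}\le\rho_1$. Below $K^*$, the order of the total work does not depend on $K$. Above $K^*$, the iteration count has the order of deterministic Nesterov acceleration.

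### 4.3 The rates cannot be improved

A *linear-span method with batch size $K$* evaluates at most $K$ gradients $\nabla f_i(x)$ per iteration. Its query points, and its output $\hat x_n$ after $n$ iterations, lie in $x_0$ plus the span of the gradients obtained in earlier iterations. Indices and points may be chosen adaptively or randomly, and indices may be reused. This class contains SGD, SNAG and SNAG2, as well as SVRG-type methods.

**Theorem 4.** *Fix $L\le\bar L\le L_{\max}$, an integer $\rho_1\ge1$ dividing $N$, and an integer $n\ge\rho_1/K$. Let*
$$\Lambda=\min\{\rho_1L,\sqrt{\rho_1}\bar L,L_{\max}\},\qquad Q=\max\{L,\rho_1\Lambda/K^2\}.$$
*In each case below there is a problem (FS), in some finite dimension and with $F(x_0)>0$, whose summands are convex and satisfy Assumptions 1–2 and (SGC) with these constants. On that problem, every run of every linear-span method obeys the stated bound.*

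- *Convex case:* $\displaystyle F(\hat x_n)\ge\frac{QR^2}{320n^2}$.
- *$\mu$-strongly convex case, for $4\rho_1\mu\le\Lambda$:* $\displaystyle F(\hat x_n)\ge\frac14e^{-12n\sqrt{\mu/Q}}F(x_0)$.

On this class $\Lambda_1\le4\Lambda$, hence $H_K\le64Q$. So Theorem 3 is optimal up to universal constants for every batch size. The rates of SNAG itself are optimal for $K=1$.

**Remark 4.** This answers the question of Mishkin et al. (2024). Taking $L_{\max}=\rho_1L$ and $\bar L=\sqrt{\rho_1}L$ in Theorem 4 shows that the rate $\sqrt{\rho_1L/\mu}$ is impossible in general. For convex summands, SNAG does achieve the square root once $L$ is replaced by $L_{\max}$.

## 5 An example: regression with non-centered data

Let $u_0,\dots,u_r$ be orthonormal, and split the data into $r$ groups of equal size. For $i$ in group $j$, let
$$f_i(x)=\Phi(\langle u_0+u_j,x\rangle-b_j),\qquad\Phi(t)=\log\cosh t.$$
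The feature $u_0$ is shared by all the data, which gives $1\le L\le L_{\max}=2$. If $c_j$ is the value of $\Phi'$ in group $j$, then

$$\|\nabla f\|^2=\frac{(\sum_jc_j)^2+\sum_jc_j^2}{r^2},\qquad\mathbb E\|\tilde\nabla_1\|^2=\frac2r\sum_jc_j^2.$$

The best $\rho_1$ is thus at most $2r$. It is at least $r$, as one sees by making a single $c_j$ nonzero.

Take $\varepsilon=R^2/r^2$. The known bounds for SGD and SNAG are both of order $r^2$ gradient evaluations, while Theorem 1 gives $r^{3/2}$. Moreover, SNAG2 needs only $O(r)$ iterations with batches of size about $\sqrt r$. The known bound for SNAG requires batches of size about $r$ to achieve this.

## 6 Conclusion

The speed that momentum can reach under strong growth is governed by $\sqrt{\rho_1\Lambda_1}$, which combines gradient correlation with the smoothness of the summands.

Some limitations remain. The parameters depend on problem constants. Our numerical constants are larger than the known ones, so the gain appears when $\rho_KL/\Lambda_K$ is large. The lower bound covers linear-span methods with $\rho_1\le N$. Finally, the exponent $3/4$ is sharp in terms of $\bar L$, but we do not know whether it is sharp in terms of $L_{\max}$ for nonconvex summands.

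# Supplementary material

Appendix A discusses earlier work, and Appendix B collects the basic inequalities. Appendices C and D prove the results of Sections 3 and 4. We write $\mathbb E_n$ for the expectation conditional on the batches drawn before iteration $n$. Each iterate takes finitely many values, so all expectations are finite.

## A Related works

**Results under strong growth.** Besides the works cited in the introduction, the closest result we know is that of Tyurin et al. (2026, Table 64). They treat convex problems with mean-squared smoothness, using an oracle that evaluates each sample at two points. In our notation and for large $\rho_1$, they report a gain over the known SNAG bound when $\bar L\ll\sqrt{\rho_1}L/\log^2\rho_1$ and $\varepsilon\ll LR^2/\log^2\rho_1$.

Up to the logarithm, this is the threshold produced by the exponent $3/4$, so we claim no priority for that exponent. Theorem 1 attains it with no logarithm, one evaluation per sample, and SNAG itself. To our knowledge, the exponent $1/2$ for convex summands and the batch size dependence of Theorem 3 were not known under (SGC) for any method.

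**Interpolation and least squares.** Woodworth and Srebro (2021) and Ilandarideva et al. (2023) obtain linear batch speedups under weak growth. The latter reach the factor $\sqrt{L/\mu}+L_{\max}/(K\mu)$. Garg and Dereziński (2026) prove a similar speedup for classical momentum on quadratics. For convex summands one can always take $\rho_1\le L_{\max}/\mu$, so Theorem 3 recovers this factor and improves its second term whenever $\rho_1$ is smaller. Jain et al. (2018) and Liu and Belkin (2020) accelerate least squares using a different noise constant, defined through the inverse Hessian.

**Variance reduction.** The factors $\sqrt N$ for convex summands and $N^{3/4}$ for nonconvex ones are known for variance-reduced methods (Lan and Zhou, 2018; Allen-Zhu, 2017, 2018). Our bounds have $\rho_1$ in place of $N$. The hard instance of Theorem 4 is a version of the block-separable Nesterov quadratic of Lan and Zhou (2018). We check its constants and account for batches.

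**Proof techniques.** The Moreau envelope is the Lyapunov function of Davis and Drusvyatskiy (2019), and inequality (8) below adapts their estimate to a gradient queried at another point. Acceleration through proximal subproblems goes back to Güler (1992) and Lin et al. (2015), and Novoselov et al. (2026) use it under interpolation with reused samples. Comparing the noise at two points by cocoercivity is standard (Gower et al., 2019).

The linearly decaying steps in (3) follow Zamani and Glineur (2023), and Grimmer and Shen (2026) interpret last-iterate proofs through shrinking envelopes. Several momentum sequences appear in Lucas et al. (2019), and a three-point coupling in Allen-Zhu (2017). Appendix C.3 follows the scheme of Sebbouh et al. (2021) and Hermant et al. (2025).

## B Basic inequalities

Let $D(x,p)=f(x)-f(p)-\langle\nabla f(p),x-p\rangle\ge0$. We use the standard inequality $\|\nabla f(x)-\nabla f(p)\|^2\le2LD(x,p)$, valid for every convex $L$-smooth function (Nesterov, 2018, Theorem 2.1.5).

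**Lemma 1.** *If $p$ is the proximal point of $x$, then*

$$F(x)-F_h(x)=D(x,p)+\frac h2\|\nabla f(p)\|^2,\tag{6}$$
$$F(x)\le(1+hL)F_h(x).\tag{7}$$

*Proof.* Identity (6) follows from $x-p=h\nabla f(p)$. Smoothness and $\|\nabla f(p)\|^2\le2LF(p)$ give $F(x)\le\big(\sqrt{F(p)}+\sqrt{L/2}\,\|x-p\|\big)^2$. The Cauchy–Schwarz inequality then gives (7). ∎

**Lemma 2.** *Fix points $x,y,z,w$ and numbers $\gamma\in[0,1]$ and $\delta,h,s,\eta>0$. Set*
$$g=\tilde\nabla_K(y),\quad\sigma^2=\mathbb E\|g\|^2,\quad\Delta=F(y)-F_h(y),\quad u=y+\tfrac{1-\gamma}{1+\delta}(w-y).$$
*Suppose that $f$ is $\mu$-strongly convex with $\mu\ge0$, and that $\beta=1-\mu\eta\ge0$. Then*

$$\mathbb EF_h(u-\delta hg)\le(1-\gamma)F_h(w)+\gamma F(y)-(\delta+\gamma)\Delta-\delta\langle\nabla f(y),u-y\rangle+\tfrac{\delta^2h}2\sigma^2,\tag{8}$$

$$\tfrac12\mathbb E\|\beta z+(1-\beta)y-\eta g-x^*\|^2\le\tfrac\beta2\|z-x^*\|^2-\eta F(y)-\eta\beta\langle\nabla f(y),z-y\rangle+\tfrac{\eta^2}2\sigma^2,\tag{9}$$

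$$\mathbb EF(y-sg)\le(1-\gamma)F(x)+\gamma F(y)-(1-\gamma)\langle\nabla f(y),x-y\rangle-s\|\nabla f(y)\|^2+\tfrac{Ls^2}2\sigma^2.\tag{10}$$

*Proof.* Let $p$ be the proximal point of $u$. Using $p$ as a candidate in the definition of $F_h(u-\delta hg)$ gives
$$\mathbb EF_h(u-\delta hg)\le F_h(u)+\delta\langle\nabla f(y),p-u\rangle+\tfrac{\delta^2h}2\sigma^2.$$
Split $p-u=(p-y)-(u-y)$. Convexity of $f$ and of $F_h$ gives
$$\langle\nabla f(y),p-y\rangle\le F(p)-F(y)\le F_h(u)-F(y),$$
$$(1+\delta)F_h(u)\le(1-\gamma)F_h(w)+(\delta+\gamma)F_h(y).$$
Substituting $F_h(y)=F(y)-\Delta$ yields (8).

For (9), expand the square. Then use convexity of $\|\cdot-x^*\|^2$ and $\langle\nabla f(y),y-x^*\rangle\ge F(y)+\frac\mu2\|y-x^*\|^2$. The terms in $\|y-x^*\|^2$ cancel because $1-\beta=\mu\eta$.

For (10), smoothness gives $\mathbb EF(y-sg)\le F(y)-s\|\nabla f(y)\|^2+\frac{Ls^2}2\sigma^2$. Apply $F(y)\le F(x)-\langle\nabla f(y),x-y\rangle$ to a fraction $1-\gamma$ of $F(y)$. ∎

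## C Convergence of SNAG with envelope growth

Write $\rho=\rho_K$ and $\Lambda=\Lambda_K$, and set $h=\rho/\Lambda$ and $\delta=s/(2h)$. Let $\sigma_n^2=\mathbb E_n\|g_n\|^2$ and $\Delta_n=F(y_n)-F_h(y_n)$. Then (EGC) gives

$$\sigma_n^2\le4\Lambda\Delta_n.\tag{11}$$

For numbers $t_n,A_n\ge0$ chosen below, define
$$v_n=z_n-x_n,\qquad w_n=x_n-t_nv_n,\qquad V_n=A_nF_h(w_n)+\tfrac12\|z_n-x^*\|^2.$$

**Lemma 3.** *Let $f$ be $\mu$-strongly convex with $\mu\ge0$, let $\beta=1-\mu\eta_n\ge0$, and let $\gamma_n\in[0,1]$. Suppose that*

$$t_{n+1}(\eta_n-s)=\frac s2,\qquad\delta A_{n+1}t_{n+1}=\eta_n,\tag{12}$$

*and that either $v_n=0$ or*

$$(1+\delta)\beta t_{n+1}\alpha_n=(1-\gamma_n)(t_n+1-\alpha_n).\tag{13}$$

*Put $a_n=\gamma_nA_{n+1}$ and $b_n=\delta A_{n+1}$. Then*

$$\begin{aligned}\mathbb E_nV_{n+1}\le{}&(1-\gamma_n)A_{n+1}F_h(w_n)+\tfrac\beta2\|z_n-x^*\|^2\\&-(\eta_n-a_n)F(y_n)-(a_n+b_n)\Delta_n+\tfrac s2(\eta_n+b_n)\sigma_n^2,\end{aligned}\tag{14}$$

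$$A_{n+1}(1+t_{n+1})F_{2h}(x_{n+1})\le V_{n+1}.\tag{15}$$

*Proof.* The updates give
$$z_n-y_n=\alpha_nv_n,\qquad w_n-y_n=-(t_n+1-\alpha_n)v_n,\qquad v_{n+1}=\beta\alpha_nv_n-(\eta_n-s)g_n.$$
Define $u_n=y_n-t_{n+1}\beta(z_n-y_n)$. By (12) and (13),
$$w_{n+1}=u_n-\tfrac s2g_n=u_n-\delta hg_n,\qquad u_n-y_n=\tfrac{1-\gamma_n}{1+\delta}(w_n-y_n).$$
We may therefore add $A_{n+1}$ times (8) to (9). The inner products cancel because $b_nt_{n+1}=\eta_n$. The coefficient of $\sigma_n^2/2$ is
$$b_n\delta h+\eta_n^2=\tfrac s2b_n+s\eta_n+b_nt_{n+1}(\eta_n-s)=s(\eta_n+b_n).$$
This proves (14).

For (15), drop the index $n+1$. By (12), $At^2=t\eta_n/\delta=h(1+2t)$. Let $p$ be the proximal point of $w$, and let $p'=(p+tx^*)/(1+t)$. Then $(1+t)F(p')\le F(p)$ and $(1+t)(x-p')=(w-p)+t(z-x^*)$. By Cauchy–Schwarz,
$$(1+t)^2\|x-p'\|^2\le\Big(\frac hA+t^2\Big)\Big(\frac Ah\|w-p\|^2+\|z-x^*\|^2\Big).$$
The first factor equals $2h(1+t)/A$. Hence $A(1+t)\big(F(p')+\frac1{4h}\|x-p'\|^2\big)\le V$, which implies (15). ∎

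### C.1 Convex case, in expectation

Here we use $\mu=0$, and $\delta=8/m$. Choose
$$A_n=\frac{sn(n+m)}{4m},\qquad\gamma_n=1-\frac{A_n}{A_{n+1}},\qquad t_0=0,\qquad t_n=\frac m{2n}\quad(n\ge1).$$
Both relations in (12) follow by substitution, and $v_0=0$. For $n\ge1$, multiply (13) by $8mA_{n+1}/s$ and use $A_nt_n=s(n+m)/8$. It becomes
$$\big[(m+8)(n+1+m)-m(n+m)\big]\alpha_n=(n+m)(2n+m)(1-\alpha_n).$$
The bracket equals $8n+9m+8$, so this is the definition of $\alpha_n$.

By (11), $s\sigma_n^2\le\Delta_n$. The second line of (14) is therefore at most
$$-\frac{\eta_n}2F(y_n)-\frac{b_n}2\Delta_n-\Big(\frac{\eta_n}2-a_n\Big)\big(F(y_n)-\Delta_n\big).$$
We have $a_n=\frac{s(2n+1+m)}{4m}\le\frac{\eta_n}2$ and $\Delta_n\le F(y_n)$. Thus

$$\mathbb E_nV_{n+1}\le V_n-\frac{\eta_n}2F(y_n)-\frac{b_n}2\Delta_n,\qquad V_0=\frac{R^2}2.\tag{16}$$

**Proof of (2).** Summing (16) gives $\sum_j\eta_j\mathbb EF(y_j)\le R^2$. Since $\sum_{j<n}\eta_j\ge sn(1+\frac n{2m})$, Jensen's inequality gives (2).

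**Proof of (3).** As $J\le m/2$,
$$A_n(1+t_n)=\frac{s(n+m)(2n+m)}{8m}\ge\frac{s(n+J)^2}{4m}.$$
By (15) and (16),

$$\mathbb EF_{2h}(x_n)\le\frac{512\rho\Lambda R^2}{(n+J)^2}.\tag{17}$$

We claim that for every $x$, every $\tau>0$ and every $0<s'\le1/\Lambda$,

$$\mathbb EF_\tau\big(x-s'\tilde\nabla_K(x)\big)\le\Big(1+\frac{\Lambda s'^2}\tau\Big)F_{\tau+s'}(x).\tag{18}$$

Put $\xi=s'/\tau$, $\kappa=1+\xi\Lambda s'$ and $\lambda=\kappa/(1+\xi)\le1$. For any $p$, expanding the square and using convexity and (1) bounds the left side of (18) by
$$(1+\xi)F(p)+\frac{\|x-p\|^2}{2\tau}-\xi(1-\Lambda s')F(x).$$
Take $p=\lambda p'+(1-\lambda)x$ and use convexity again. The terms in $F(x)$ cancel, since $(1+\xi)(1-\lambda)=\xi(1-\Lambda s')$. What remains is $\kappa F(p')+\frac{\lambda^2}{2\tau}\|x-p'\|^2$. Since $\lambda^2/\tau\le\lambda/\tau=\kappa/(\tau+s')$, minimizing over $p'$ proves (18).

Now let $s_j=sj/J$ and $\tau_j=\frac s2+\frac{sj(j+1)}{2J}$. Then
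$$\tau_j=\tau_{j-1}+s_j,\qquad\tau_{j-1}\ge\frac{sj^2}{2J}\quad(1\le j\le J),\qquad\tau_J\ge8\rho s=2h.$$
Apply (18) with $(\tau,s')=(\tau_{j-1},s_j)$ for $j=J,\dots,1$. Each factor is at most $1+\frac{2\Lambda s}J=1+\frac1{2J}$. By (7) and $L\tau_0\le\frac18$,
$$\mathbb EF(x_{\rm out})\le\tfrac98\mathbb EF_{\tau_0}(x_{\rm out})\le\tfrac98e^{1/2}\,\mathbb EF_{\tau_J}(x_n)\le2\,\mathbb EF_{2h}(x_n).$$
Together with (17), this proves (3). ∎

### C.2 Strongly convex case, in expectation

Here $\delta=1/(4\rho)$. The lower bound on $\gamma$ in (4) is immediate from its formula. Also $\gamma\le(1+\sqrt2)/4<1$, because $\mu\le\Lambda$ and $\rho\ge1$.

Choose $A_n=1/\mu$, $\gamma_n=\gamma$ and $t_n=t=\gamma/\delta$. The second relation in (12) is clear. The first reads $\gamma^2-\mu s\gamma=\mu s\delta/2$, and $\gamma$ is the positive root of this equation. Relation (13) reduces to $\gamma\alpha_n=(1+t)(1-\alpha_n)$, which is the definition of $\alpha_n$.

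We have $a_n=\eta_n$, and $\frac s2\sigma_n^2\le\Delta_n$ by (11). The second line of (14) is thus nonpositive. Using also (7) and (15), we obtain

$$\mathbb E_nV_{n+1}\le(1-\gamma)V_n,\qquad F(x_{n+1})\le(1+2hL)\,\mu V_{n+1}.\tag{19}$$

Finally, $\mu V_0\le F(x_0)+\frac\mu2R^2\le2F(x_0)$, which gives (4). ∎

### C.3 Convex case, almost surely

We use the following theorem of Robbins and Siegmund (1971). Let $W_n,X_n,Y_n$ be nonnegative adapted sequences with $\mathbb E_nW_{n+1}\le W_n+X_n-Y_n$ and $\sum X_n<\infty$ almost surely. Then, almost surely, $W_n$ converges and $\sum Y_n<\infty$.

Let $X_n=(n+1)F(y_n)+(n+1)^2\sigma_n^2$. The weights $\eta_n$ and $b_n$ are of order $n+1$ and $(n+1)^2$. Hence (11) and (16) give $\sum\mathbb EX_n<\infty$. By smoothness,

$$\mathbb E_nF(x_{n+1})\le F(y_n)+\tfrac{Ls^2}2\sigma_n^2,\tag{20}$$

so $\sum nF(x_n)<\infty$ almost surely.

Put $P_n=(\eta_n-s)\frac{\alpha_n}{1-\alpha_n}$. This is a positive rational function of $n$, with $P_n\sim\frac{sn^2}{4m}$ and $P_{n+1}-P_n=O(n+1)$. Recall that $v_{n+1}=\alpha_nv_n-(\eta_n-s)g_n$ and $y_n-x_n=(1-\alpha_n)v_n$. Convexity of $f$ gives
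$$\tfrac12\mathbb E_n\|v_{n+1}\|^2\le\tfrac{\alpha_n^2}2\|v_n\|^2+P_n\big(F(x_n)-F(y_n)\big)+\tfrac{(\eta_n-s)^2}2\sigma_n^2.$$
Add $P_{n+1}$ times (20), and set $W_n=P_nF(x_n)+\frac12\|v_n\|^2$. For a constant $C$ independent of $n$,
$$\mathbb E_nW_{n+1}\le W_n+CX_n-\tfrac{1-\alpha_n^2}2\|v_n\|^2.$$
Since $1-\alpha_n^2\sim8/n$, almost surely $W_n$ converges and $\sum\|v_n\|^2/n<\infty$. It follows that $\sum W_n/n<\infty$, so the limit of $W_n$ is $0$. In particular $n^2F(x_n)\to0$. ∎

### C.4 Strongly convex case, almost surely

By (19), $(1-\gamma)^{-n}V_n$ is a nonnegative supermartingale, so it is almost surely bounded. Hence $F(x_n)=O((1-\gamma)^n)$ almost surely. The strict inequality on $\gamma$ in (4) concludes the proof. ∎

## D Proofs of Section 4

### D.1 Proof of Proposition 1

Consider an estimator $g(\cdot)$ satisfying (SGC) with constant $\rho$. Suppose that, with the same batch at both points,

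$$\forall x,p,\qquad\mathbb E\|g(x)-g(p)\|^2\le2aD(x,p)+b^2\|x-p\|^2,\tag{21}$$

where $a,b\ge0$. We first show that the inequality (EGC) holds with constants $\rho$ and $a+4b\sqrt\rho$.

Let $p$ be the proximal point of $x$, so that $\|x-p\|=h\|\nabla f(p)\|$. Minkowski's inequality and (SGC) at $p$ give
$$\big(\mathbb E\|g(x)\|^2\big)^{1/2}\le(\sqrt\rho+bh)\|\nabla f(p)\|+\sqrt{2aD(x,p)}.$$
By Cauchy–Schwarz and (6),

$$\mathbb E\|g(x)\|^2\le2\Big(\frac{(\sqrt\rho+bh)^2}h+a\Big)\big(F(x)-F_h(x)\big).\tag{22}$$

If $bh\le\sqrt\rho$, the fraction is at most $\rho/h+3b\sqrt\rho$. Otherwise, apply (22) at $h_0=\sqrt\rho/b<h$, where the fraction equals $4b\sqrt\rho$, and use $F-F_{h_0}\le F-F_h$. This proves the claim.

*Item 1.* The exact gradient satisfies these hypotheses with $(\rho,a,b)=(1,L,0)$. Hence

$$\|\nabla f(x)\|^2\le2\Big(\frac1h+L\Big)\big(F(x)-F_h(x)\big).\tag{23}$$

Multiply by $\rho_1$ and use (SGC).

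*Item 2.* Assumption 2 gives (21) for $\tilde\nabla_1$ with $(a,b)=(0,\bar L)$.

*Item 3.* The function $f_i+\frac\ell2\|\cdot\|^2$ is convex and $(L_{\max}+\ell)$-smooth. Apply to it the inequality recalled at the start of Appendix B, and average over $i$:
$$\mathbb E\|\nabla f_i(x)-\nabla f_i(p)+\ell(x-p)\|^2\le2(L_{\max}+\ell)\Big(D(x,p)+\frac\ell2\|x-p\|^2\Big).$$
Expand the left side, and note that $\langle\nabla f(x)-\nabla f(p),x-p\rangle=D(x,p)+D(p,x)\ge D(x,p)$. This gives (21) with $a=L_{\max}$ and $b^2=\ell L_{\max}$.

*Batches.* In all three cases $\Lambda_1\ge L$. The formulas for $\rho_K$ and $\Lambda_K$ follow from (5) and (23), and item 1 gives $\Lambda_K\le\rho_KL$. For convex summands, item 3 gives $\Lambda_1\le L_{\max}$. After one copy of $L_{\max}$ is removed, the $K-1$ largest remaining constants have at least the average of the $N-1$ remaining ones. Therefore
$$L_{(K)}\ge\frac{L_{\max}}K+\frac{K-1}K\cdot\frac{\sum_iL_i-L_{\max}}{N-1}=\frac{1-\theta_K}N\sum_iL_i+\theta_KL_{\max}\ge\Lambda_K.\qquad∎$$

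### D.2 Proof of Theorem 3

Define $\sigma_n^2$ and $\Delta_n$ as in Appendix C, now with $h=\rho_1/\Lambda_1$. By (5) and (EGC), $\sigma_n^2\le\|\nabla f(y_n)\|^2+4\theta_K\Lambda_1\Delta_n$. The inequality $H_K\ge16\theta_K^2\rho_1\Lambda_1$ is equivalent to $4s\theta_K\Lambda_1\le\delta$. Hence

$$s\sigma_n^2\le s\|\nabla f(y_n)\|^2+\delta\Delta_n.\tag{24}$$

Take $A_n=sn(n+1)/16$ and $\mu=0$ in the convex case, and $A_n=1/(2\mu)$ in the strongly convex case. In both cases,
$$\beta=1-\mu\eta_n,\qquad(1-\gamma_n)A_{n+1}=\beta A_n,\qquad\eta_n=2\gamma_nA_{n+1},\qquad\eta_n^2\le sA_{n+1}.$$
Define
$$V_n=A_n\big(F(x_n)+F_h(w_n)\big)+\tfrac12\|z_n-x^*\|^2.$$

Add (9) to $A_{n+1}$ times the sum of (8) and (10). The terms in $F(y_n)$ cancel. The inner products sum to
$$-A_{n+1}\big\langle\nabla f(y_n),\,(1-\gamma_n)(x_n-y_n)+\delta\lambda_n(w_n-y_n)+2\gamma_n\beta(z_n-y_n)\big\rangle,$$
which vanishes by the definition of $y_n$. Since $Ls^2\le s/2$ and $\delta^2h=s/2$, the coefficient of $\sigma_n^2$ is at most $sA_{n+1}$. By (24),
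$$\mathbb E_nV_{n+1}\le\beta V_n+A_{n+1}\big(s\sigma_n^2-s\|\nabla f(y_n)\|^2-\delta\Delta_n\big)\le\beta V_n.$$

Thus $\mathbb EF(x_n)\le\beta^nV_0/A_n$. In the convex case $V_0=R^2/2$. In the strongly convex case $V_0/A_n\le2F(x_0)+\mu R^2\le4F(x_0)$. ∎

### D.3 Proof of Theorem 4

If $Q=L$, set $(r,M,k)=(1,L,n)$. Otherwise, set $(r,M,k)=(\rho_1,\Lambda,\lfloor2nK/\rho_1\rfloor)$. In both cases,

$$1\le k\le2n\sqrt{\frac M{rQ}}.\tag{25}$$

**The instance.** Define $\nu$, $\omega$ and $u^*\in\mathbb R^{2k}$ as follows.

- In the convex case, $\nu=0$, $\omega=1$ and $u_j^*=2k+1-j$.
- In the strongly convex case, $\nu=r\mu\le M/4$, $q=\frac{\sqrt M-\sqrt\nu}{\sqrt M+\sqrt\nu}$, $\omega=1-q$ and $u^*_j=q^j$.

For $u\in\mathbb R^{2k}$ and $e=u-u^*$, let $\phi=\sum_{j=1}^{2k}\phi_j$, where
$$\phi_j(u)=\frac{M-\nu}8(e_j-e_{j+1})^2+\frac\nu2e_j^2\quad(j<2k),\qquad\phi_{2k}(u)=\Big(\frac{M-\nu}8\omega+\frac\nu2\Big)e_{2k}^2.$$
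The Hessian $T$ of $\phi$ is tridiagonal, and $\nu I\preceq T\preceq MI$. Direct substitution gives $(Tu^*)_j=0$ for $j\ge2$. In the strongly convex case this uses $(1-q)^2/q=4\nu/(M-\nu)$. Consequently, if $u$ is supported on its first $j$ coordinates, then $\nabla\phi(u)=Tu-Tu^*$ is supported on the first $j+1$.

Write $x=(x^{(1)},\dots,x^{(r)})\in(\mathbb R^{2k})^r$ and take $x_0=0$. For each block $b$, let $N/r$ of the summands equal $\phi(x^{(b)})$. The summands are convex and $M$-smooth, and they satisfy the mean-square bound of Assumption 2 with constant $M/\sqrt r$. Their average is $(M/r)$-smooth and $(\nu/r)$-strongly convex, with $f^*=0$. Gradients of different blocks are orthogonal, so (SGC) holds with constant $r$. By the choice of $(r,M)$, the instance has all the required constants.

**Progress of the method.** By induction, the support in a block grows by at most one coordinate in each iteration that queries this block. At least half of the blocks are queried in at most $k$ iterations. This is clear when $k=n$. In the other case it follows from Markov's inequality, since there are at most $nK$ queries in total.

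In these blocks, the coordinates of $\hat x_n$ beyond the $k$-th are zero. Therefore
$$F(\hat x_n)\ge\frac12\sum_{j>k}\phi_j(0).$$

**Convex case.** Here $\phi_j(0)=M/8$ and $R^2=r\sum_{j=1}^{2k}j^2\le5rk^3$. By (25),
$$F(\hat x_n)\ge\frac{Mk}{16}\ge\frac{MR^2}{80rk^2}\ge\frac{QR^2}{320n^2}.$$

**Strongly convex case.** Here $\phi_{j+k}(0)\ge q^{2k}\phi_j(0)$ for $1\le j\le k$. Hence $\sum_{j>k}\phi_j(0)\ge\frac12q^{2k}\phi(0)$, and $\phi(0)=F(x_0)$. Since $\sqrt{\nu/M}\le\frac12$, we have $\log(1/q)\le3\sqrt{r\mu/M}$. By (25),
$$F(\hat x_n)\ge\tfrac14q^{2k}F(x_0)\ge\tfrac14e^{-12n\sqrt{\mu/Q}}F(x_0).\qquad∎$$
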